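# The complexity of inverting the Taylor expansion of MELL proof-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guerrieri, Pellissier and Tortora de Falco proved that one can decide whether a finite set of resource nets lies in the Taylor expansion of a MELL proof-structure with cuts. They also proved that type inhabitation for cut-free proof-structures is semi-decidable. We show that inhabitation is decidable, and PSPACE-complete. The finite inverse Taylor problem is NP-complete for arbitrary proof-structures, PSPACE-complete for cut-free ones, and decidable but not primitive recursive for proof-nets. We give a geometric condition under which the problem is governed by a binary coherence relation, as those authors conjectured, and show that connectedness is not such a condition. Finally, we prove a compactness theorem for infinite sets.

## 1. Introduction

A proof-structure R of multiplicative-exponential linear logic (MELL) has a Taylor expansion 𝒯(R). This is the set of box-free *resource nets* obtained by recursively replacing each box with finitely many copies of its content.

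Call R a *witness* for a set Π of resource nets if Π ⊆ 𝒯(R), and call Π *gluable* if it has a witness. The *inverse Taylor problem* asks which sets are gluable. The *inhabitation problem* asks whether a given list of formulas is the type of a cut-free proof-structure.

### Previous results

- For the λ-calculus, Ehrhard and Regnier [ER08] characterized finite gluable sets by a binary coherence relation. For MELL no coherence relation of fixed arity exists [Tas09, GPT22].
- Pagani and Tasson [PT09] gave an NP algorithm for finite sets in the cut-free case. Their witnesses may have empty boxes, so they need not be proof-structures in the standard sense (see [GPT22, §11]).
- Guerrieri, Pellissier and Tortora de Falco [GPT22, §§8–9] characterized gluable and cut-free gluable sets by a rewriting system. They proved decidability for finite sets when the witness may have cuts, with no complexity bound. They proved inhabitation semi-decidable, and decidable when contractions are forbidden.
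- The same paper conjectures that binary coherence holds under "a suitable geometric restriction", and suggests connectedness of boxes [GPT22, §§1, 11]. It also exhibits a non-gluable infinite set whose finite subsets are all gluable.
- Bizière, Leroux and Sutre [BLS26] recently proved reachability in branching vector addition systems decidable. By [GGS04], MELL provability is therefore decidable. That result concerns correct structures and does not decide inhabitation.

To my knowledge, these are the best previous results.

### New results

**Theorem 1.** Inhabitation for cut-free MELL proof-structures is PSPACE-complete.

**Theorem 2.** Given a finite set Π of resource nets:

- **(a)** Deciding whether Π has a witness is NP-complete. It is NP-hard already for singletons of one fixed type.
- **(b)** Deciding whether Π has a cut-free witness is PSPACE-complete.
- **(c)** Deciding whether Π has a witness that is a proof-net is in NP with an oracle for MELL provability, and MELL provability reduces to it in polynomial time. Hence it is decidable and not primitive recursive.

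The last sentence of (c) uses two cited facts. MELL provability is decidable, by the preprint [BLS26]; this is our only use of that result. MELL provability is not primitive recursive, because Petri net reachability reduces to it [Kan95] and is not primitive recursive [CO21, Ler21].

The authors of [GPT22, §8.2] raised the possibility of reducing provability to inhabitation. By Theorem 1, no primitive recursive reduction exists.

Call a net *k-anchored* if every cell is joined to the source of a conclusion by an undirected path containing at most k input wires of ?-cells. No correctness is required, and cuts are allowed.

**Theorem 3.**

- **(a)** A finite set of 0-anchored nets is gluable if and only if all its subsets with at most two elements are. The same holds for cut-free witnesses. Gluability of such sets is decidable in polynomial time.
- **(b)** For 1-anchored nets, gluability is NP-complete. For every k there is a finite non-gluable set of such nets whose subsets with at most k elements are all gluable. Both statements hold for cut-free, weakening-free nets of one fixed type whose Danos–Regnier switchings are trees. The gluable sets in these constructions have proof-net witnesses of depth 1 with connected box contents.

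Thus (a) establishes a precise form of the conjecture, while (b) refutes it for connected boxes and shows that the bound 0 is sharp.

**Theorem 4.** Let 𝒞 be any class of proof-structures. An arbitrary set Π has a witness in 𝒞 if and only if, for some d, every finite subset of Π has a witness in 𝒞 of depth at most d.

Several tools are borrowed. Our holes are the empty boxes of [PT09]. The judgements of §4 imitate Andreoli's dyadic sequents [And92]. Opening a box twice to locate its border is an idea of [GPT16]. We do not use the rewriting system of [GPT22].

## 2. Definitions

We use the objects of [GPT22, §§4–5], with atomic axioms and without daimons, up to isomorphism. Formulas are

A, B ::= X | X^⊥ | 1 | ⊥ | A⊗B | A⅋B | !A | ?A,

with the usual involutive negation.

A *net*, or resource net, has finitely many cells and wires. Each wire has a formula as its type and is the output of one cell, its *source*. It is either the input of one cell, its *target*, or a *conclusion*. The conclusions are ordered, and their types form the type of the net. The cells are as follows.

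| Cell | Inputs | Outputs |
|---|---|---|
| ax | none | X and X^⊥ |
| cut | A and A^⊥ | none |
| 1, ⊥ | none | 1, respectively ⊥ |
| ⊗, ⅋ | A and B, ordered | A⊗B, respectively A⅋B |
| ?, ! | any number, unordered, all of type A | ?A, respectively !A |

A wire is *plain* if it is not an input of a ?-cell or a !-cell. The size |ρ| of a net is its number of cells and wires. In decision problems, nets are given explicitly with their types.

A *boxing* of a net is a finite rooted tree of *levels* together with a map lev from cells to levels, subject to three conditions. Every level counts as its own ancestor and descendant.

- **(B1)** Sources of conclusions are at the root. The source and target of a plain wire have the same level.
- **(B2)** For an input of a ?-cell, the target's level is an ancestor of the source's level.
- **(B3)** For an input of a !-cell, the source's level is a child of the target's level. Every non-root level arises in this way from exactly one wire, its *principal wire*.

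The *depth* is the height of the tree. A *partial structure* is a boxed net whose !-cells have at most one input. Its !-cells without input are *holes*. A *proof-structure* is a partial structure without holes.

**Taylor expansion.** Let P be a partial structure with tree B. Let T be a finite rooted tree, and let h: T → B preserve the root and the parent relation. The boxed net P[T,h] has, at each level t ∈ T, a copy (c,t) of each cell c of level h(t), together with its outputs. A wire from c to c′ gives a wire from (c,t) to (c′,t′), where t′ is the unique ancestor of t with h(t′) = lev(c′). Conclusions give conclusions.

The set 𝒯(P) consists of the nets underlying all the P[T,h]. For proof-structures, this is the pullback definition of [GPT22] written out.

**Proof-nets.** A proof-net is the translation of a derivation in the one-sided MELL sequent calculus, with atomic axioms and without mix. Each non-exponential logical rule, including axiom and cut, adds the corresponding cell. Weakening and dereliction add a ?-cell with zero inputs and one input respectively. Contraction merges the ?-cells above two conclusions. Promotion, from ⊢ ?Δ, A to ⊢ ?Δ, !A, creates a new root. It places there a new !-cell and moves there the ?-cells above ?Δ.

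## 3. Restriction, filling and compactness

Let B′ be a set of levels of a boxed net R that contains the root and is closed under ancestors. The *restriction* of R to B′ keeps the cells at levels in B′ and their outputs. We write P ⊑ R if P is a restriction of R. Restricting a partial structure creates holes and removes some inputs of ?-cells.

**Lemma 5.** If P ⊑ R are partial structures, then 𝒯(P) ⊆ 𝒯(R). If ρ₁, …, ρₘ ∈ 𝒯(R), there is a chain P₁ ⊑ … ⊑ Pₘ ⊑ R such that, for each j,

ρ₁, …, ρⱼ ∈ 𝒯(Pⱼ) and |Pⱼ| ≤ |ρ₁| + … + |ρⱼ|.  (1)

*Proof.* If the image of h lies in the tree of P, then P[T,h] = R[T,h]. This gives the first claim.

Write ρᵢ = R[Tᵢ,hᵢ]. Let Pⱼ be the restriction of R to the union of the images of h₁, …, hⱼ. Then ρ₁, …, ρⱼ ∈ 𝒯(Pⱼ), and every cell or wire of Pⱼ has a copy in one of these nets. ∎

For a finite set Θ of formulas and a list Γ, write **Θ ⊩ Γ** if there is a cut-free proof-structure of type ?Θ, Γ. The *context* Θ(c) of a hole c is the set of formulas B such that a ?-cell with output ?B lies at an ancestor of lev(c).

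**Lemma 6.** Let P be a partial structure.

- **(a)** P is a restriction of a proof-structure.
- **(b)** P is a restriction of a cut-free proof-structure if and only if P is cut-free and Θ(c) ⊩ A for each hole c of type !A.

*Proof.* (a) Every formula A is the type of a proof-structure with cuts [GPT22, §8.2]. To build one, take two η-expanded identities of type A, A^⊥. Box the second, with principal wire A. Send both A^⊥ wires to one ?-cell at the root, and cut that cell against !A. Placing such a structure in each hole proves (a).

(b) Suppose P ⊑ R with R a cut-free proof-structure, and let c be a hole of type !A. Let b be the level of the source of the input of c in R. Consider the cells at descendants of b. The wires leaving this set are the principal wire of b and some inputs of ?-cells at ancestors of lev(c). The latter have types in Θ(c). Redirect them to new ?-cells at level b, one for each member of Θ(c). This gives a cut-free proof-structure of type ?Θ(c), A. Its depth is smaller than that of R.

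Conversely, for each hole c take a cut-free proof-structure of type ?Θ(c), A. Attach its root as a child of lev(c), and make its conclusion A the input of c. Since axioms are atomic, each conclusion in ?Θ(c) is the output of a ?-cell. Delete that cell and its output, and redirect its inputs to a ?-cell of P of the same type at an ancestor of lev(c). Conditions (B1)–(B3) hold, and the result restricts to P. ∎

**Proof of Theorem 4.** Necessity is clear, and so is sufficiency for finite Π. There are only countably many nets, so let Π = {ρ₁, ρ₂, …}.

Consider the sequences P₁ ⊑ … ⊑ Pₘ of isomorphism classes that satisfy (1) and for which Pₘ is a restriction of a member of 𝒞 of depth at most d. Require also that the types in Pⱼ occur in ρ₁, …, ρⱼ. Ordered by extension, these sequences form a finitely branching tree. By the hypothesis and the construction in Lemma 5, this tree has nodes of every length. König's lemma gives an infinite chain P₁ ⊑ P₂ ⊑ ….

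Once a level appears in this chain, its cells never change. Its number of children is therefore bounded by its number of !-cells. The union of the level trees is thus finitely branching and has height at most d, so it is finite.

Hence the chain stabilizes at some Pₘ. Choose R ∈ 𝒞 with Pₘ ⊑ R. Then Π ⊆ 𝒯(Pₘ) ⊆ 𝒯(R). ∎

## 4. Inhabitation: proof of Theorem 1

The *surface* of a formula is its syntax tree, cut off at literals, units and subformulas ?B or !B. For a multiset Δ of formulas, define:

- Q(Δ), the set of B such that ?B is a leaf of the surface of a member of Δ;
- E(Δ), the set of B such that !B is such a leaf;
- w(Δ), the integer vector whose X-coordinate is the number of leaves X minus the number of leaves X^⊥, counted with multiplicity.

Consider the following rule.

> **(R)** Let M be a finite multiset of formulas, and put Θ′ = Θ ∪ Q(Γ+M). Suppose that every member of M belongs to Θ′ and that w(Γ+M) = 0. From Θ′ ⊩ B for all B ∈ E(Γ+M), infer Θ ⊩ Γ.

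The rule has no premises when E(Γ+M) is empty.

**Lemma 7.** Θ ⊩ Γ holds if and only if it has a finite derivation by (R).

*Proof.* For soundness, take an instance of (R). Draw the surface of each member of ?Θ, Γ and M as a tree of wires and cells. Non-literal leaves become unit cells, ?-cells or holes. Since w(Γ+M) = 0, the literal leaves can be paired by axioms.

The outputs of the ?-cells drawn have exactly the types in ?Θ′. So the root wire of each member of M can be made an input of one of them. The result is a cut-free partial structure of type ?Θ, Γ with a single level. Its holes have context Θ′ and types !B with B ∈ E(Γ+M). Lemma 6(b) fills them.

For completeness, use induction on the depth of a cut-free proof-structure R of type ?Θ, Γ. Let P be its restriction to the root. Let M be the multiset of types of the inputs of ?-cells in P.

Follow any wire of P downwards through ⊗- and ⅋-cells. Types grow, so the process stops. There are no cuts and no inputs of !-cells in P, so it stops at a conclusion or at an input of a ?-cell. Moreover, the type of a wire determines the label of its source. The wires of P are therefore partitioned into the surfaces of the members of ?Θ, Γ and M.

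The axioms pair the literal leaves, so w(Γ+M) = 0. The outputs of the ?-cells have exactly the types in ?Θ′. Hence every member of M lies in Θ′, and every hole has context Θ′. The proof of Lemma 6(b) gives a structure of smaller depth for each premise Θ′ ⊩ B, and the induction hypothesis applies. ∎

### Upper bound

We must decide ∅ ⊩ Γ₀. Let S be the set of subformulas of Γ₀, and let N = |S|.

Suppose that the formulas of Θ and Γ lie in S. Then so do those of M, in any instance of (R). Otherwise take a largest C ∈ M outside S. Since C ∉ Θ, it is a proper subformula of a member of Γ+M. That member lies in S by maximality, a contradiction. Hence all formulas in a derivation lie in S.

Along a branch the set Θ only grows, so it takes at most N+1 values. Except at the root, the right-hand side is a single formula of S. A smallest derivation repeats no judgement on a branch, so its height is at most N(N+1)+1.

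The premises of (R), and its condition on the members of M, depend only on the support U ⊆ S of M. The multiplicities are constrained only by

w(Γ) + Σ_{C∈U} m_C · w(C) = 0, with integers m_C ≥ 1.

An integer linear system that is solvable in non-negative integers has a solution of polynomial bit-length [Pap81]. Apply this to the unknowns m_C − 1.

An alternating machine can therefore guess M with multiplicities in binary, check the side conditions, and branch universally to a premise. It rejects if the height bound is exceeded. It runs in polynomial time, so the problem is in PSPACE [CKS81].

### Lower bound

Inhabitation in the simply typed λ-calculus is PSPACE-complete [Sta79]. By the existence of long normal forms, a simple type is inhabited under a set Φ of assumptions exactly when this is derivable by the following rule.

> **(L)** Let σ = σ₁→…→σₖ→X and Φ′ = Φ ∪ {σ₁, …, σₖ}. Choose τ = τ₁→…→τₘ→X in Φ′. From Φ′ ⊢ τⱼ for all j, infer Φ ⊢ σ.

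Use Girard's translation [Gir87]:

g(X) = X, g(σ→τ) = ?(g(σ)^⊥) ⅋ g(τ).

Put Φ° = {g(τ)^⊥ : τ ∈ Φ}. For σ as in (L), the surface of g(σ) has the leaves ?(g(σᵢ)^⊥) and one literal X. For τ = τ₁→…→τₘ→Y, the surface of g(τ)^⊥ has the leaves !g(τⱼ) and one literal Y^⊥.

Consider an instance of (R) with conclusion Φ° ⊩ g(σ). We have Φ° ∪ Q(g(σ)) = (Φ′)°. A largest member of M outside (Φ′)° would lie in Q(D) for a larger D ∈ M. But then D ∈ (Φ′)°, so Q(D) is empty. Thus all members of M lie in (Φ′)°, and Θ′ = (Φ′)°.

The coordinates of w(g(σ)+M) now sum to 1 − |M|. This vector is therefore zero exactly when M consists of a single formula g(τ)^⊥, with τ ∈ Φ′ ending in X. The premises are then (Φ′)° ⊩ g(τⱼ).

So the instances of (R) on these judgements are exactly the translations of the instances of (L). By Lemma 7, σ is inhabited if and only if ∅ ⊩ g(σ). This proves Theorem 1. ∎

## 5. Encoding graph colouring

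All formulas in this section use a single variable X.

**Bits.** Let 𝔹 = (X^⊥ ⅋ X^⊥) ⅋ (X ⊗ X). The two ways of linking its literals give non-isomorphic proof-nets β₀ and β₁.

**Selector.** Let C = X^⊥ ⊗ (X^⊥ ⊗ X^⊥). Let γ be the proof-net of type C, X, X, X made of three axioms and two tensors.

**Lists.** Let L(A) = ?(A ⊗ (X ⊗ X^⊥)) ⅋ (X^⊥ ⅋ X). The *list* of wires a₁, …, aₙ of type A, with n ≥ 1, is built as follows.

1. Take axioms with outputs xᵢ^⊥ and xᵢ, for 0 ≤ i ≤ n.
2. Form aᵢ ⊗ (xᵢ₋₁ ⊗ xᵢ^⊥) for 1 ≤ i ≤ n, and send these n wires to one ?-cell.
3. Join the output of that cell to x₀^⊥ ⅋ xₙ by a ⅋-cell.

Lists have three properties that we will use.

- The new cells are connected to one another by plain wires.
- An isomorphism of lists preserves positions. Indeed, the output determines x₀^⊥, and from there the whole chain of axioms and tensors.
- The construction is a derived rule, from ⊢ Δᵢ, A for 1 ≤ i ≤ n to ⊢ Δ₁, …, Δₙ, L(A). It uses only axioms, ⊗, ⅋, dereliction and contraction.

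**The frame.** Let G be a simple graph on {1, …, n}. The net F has the fixed type

L(!C), ?(?X ⊗ L(!𝔹)).

Its first conclusion is the list of the outputs of input-free !-cells k₁, …, kₙ. Its second conclusion is the output of a ?-cell with three inputs, the *slots*. Slot j is the tensor of an input-free ?-cell yⱼ with the list of the outputs of input-free !-cells e(j,1), …, e(j,n).

**The nets.** For each vertex v, obtain ρᵥ from F as follows.

- Give kᵥ two inputs, each the conclusion C of a copy of γ. Send the three X-wires of each copy to y₁, y₂, y₃, in that order.
- Give e(1,v) one input, a copy of β₁.
- For each neighbour u of v, give e(1,u) one input, a copy of β₀.

These nets are computable in polynomial time. They are pairwise non-isomorphic, cut-free and 1-anchored, and none has an input-free ?-cell.

They are also derivable without mix or weakening, once promotion is replaced by the rule that infers ⊢ Δ₁, …, Δₘ, !A from m ≥ 0 premises ⊢ Δᵢ, A. First derive ⊢ L(!C), ?X, ?X, ?X. Then tensor each ?X with a derivation of ⊢ L(!𝔹), and finish with derelictions and contractions. By the usual induction on derivations, all their switchings at ⅋- and ?-cells are trees.

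**Proposition 8.** For a nonempty set S of vertices, the following are equivalent.

1. The induced subgraph G[S] is 3-colourable.
2. The set {ρᵥ : v ∈ S} has a cut-free proof-net witness of depth 1, each of whose boxes contains γ, β₀ or β₁.
3. The set {ρᵥ : v ∈ S} is gluable.

*Proof.* (1 ⇒ 2) Let χ: S → {1,2,3} be a proper colouring. For each vertex v choose a permutation sᵥ of {1,2,3}, with sᵥ(1) = χ(v) if v ∈ S. Regard F as a partial structure with one level, and fill its holes as follows.

- Fill kᵥ with γ, sending its i-th X-wire to the cell y of slot sᵥ(i).
- Fill e(j,u) with β₁ if u ∈ S and χ(u) = j, and with β₀ otherwise.

The result R is a proof-net. Each box kᵥ is a derivation of ⊢ !C, ?X, ?X, ?X, and the rest is derived as above.

For v ∈ S, expand R by taking two copies of the box kᵥ. Take one copy of e(χ(v),u) when u is v or a neighbour of v, and no copy of any other box. Since χ is proper, the boxes at the neighbours contain β₀. The result is ρᵥ with its slots permuted by sᵥ. Inputs of ?-cells are unordered, so ρᵥ ∈ 𝒯(R).

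(2 ⇒ 3) This is immediate.

(3 ⇒ 1) Let R be any witness. For v ∈ S, write ρᵥ = R[Tᵥ,hᵥ]. This gives a boxing of ρᵥ, which we now determine.

By (B1), the first list and the cells k₁, …, kₙ are at the root. By (B1) and (B3), the two copies of γ are at two distinct children of the root. Each yⱼ receives a wire from both copies, so (B2) puts yⱼ at the root. Plain wires then put all the frame cells of slot j at the root. The ?-cell above the second conclusion is there as well.

Each added copy of γ, β₀ or β₁ lies at the non-root level of its own principal wire. Different copies lie at different levels, by (B3).

Consequently the expansion gives an isomorphism from F to the restriction of R to its root. Number the three slots of R once and for all. Let χ(v) be the slot to which this isomorphism sends slot 1. It sends e(1,u) to position u of slot χ(v), for every u.

Suppose that u, v ∈ S are adjacent and χ(u) = χ(v). Consider the level of R whose principal wire enters position v of that slot. The expansion ρᵥ shows that this level is a copy of β₁. The expansion ρᵤ shows that it is a copy of β₀. This is a contradiction, so χ is proper. ∎

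Since 3-colourability is NP-complete [GJS76], gluability is NP-hard for these nets.

Now let G be an odd wheel, that is, an odd cycle together with a vertex adjacent to all its vertices. It is not 3-colourable, but each of its proper induced subgraphs is. Taking a wheel with more than k vertices gives the set required in Theorem 3(b). Together with the NP upper bound of the next section, this proves Theorem 3(b).

## 6. Proof of Theorem 2

We may assume that Π is nonempty. A *certificate* for Π consists of:

- a partial structure P with |P| ≤ Σ_{ρ∈Π} |ρ|, whose types occur in Π;
- for each ρ ∈ Π, a pair (T,h) and an isomorphism of nets ρ ≅ P[T,h].

By (B3), T has at most |ρ|+1 nodes. Certificates therefore have polynomial size and can be checked in polynomial time. By Lemma 5, for every class 𝒞:

> **(∗)** Π has a witness in 𝒞 if and only if it has a certificate whose P is a restriction of a member of 𝒞.

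For the lower bounds, let κ_A be the net consisting of one input-free !-cell with conclusion !A. Then κ_A ∈ 𝒯(R) exactly when R consists of a box, with no auxiliary doors, around a proof-structure of type A.

### Part (a)

Membership in NP follows from (∗) and Lemma 6(a). Hardness was proved in §5.

To obtain singletons, join the two conclusions of each ρᵥ by a ⅋-cell. Send the n resulting wires to one !-cell, and call the result ρ_G. A witness for all the ρᵥ gives a witness for ρ_G, by adding a ⅋-cell and a box.

Conversely, let ρ_G = R[T,h]. Let tᵥ be the child of the root corresponding to the v-th input of the final !-cell. From any cell of the copy of ρᵥ, following outputs leads to that input. Along a wire, the level can only move towards the root. So the cells at descendants of tᵥ are exactly those of ρᵥ and its added ⅋-cell.

The root of R thus holds only a !-cell. Removing its box and the final ⅋-cell gives a witness for all the ρᵥ.

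### Part (b)

Enumerate the certificates. For each one, test the condition of Lemma 6(b) using Theorem 1. This takes polynomial space, and it is correct by (∗).

The set {κ_A} has a cut-free witness exactly when ∅ ⊩ A. So the problem is PSPACE-hard.

### Part (c)

If ⊢ A is provable, promoting a proof gives a proof-net witness for {κ_A}. Conversely, such a witness proves ⊢ !A, and hence ⊢ A is provable. This is the required reduction.

For the upper bound, add to the sequent calculus the *hole axioms* ⊢ ?Δ, !A, allowed whenever ⊢ ?Δ, A is provable in MELL. Translate a hole axiom as one hole, with one input-free ?-cell for each member of Δ.

The translations of these extended derivations are exactly the restrictions of proof-nets. Indeed, the non-root levels of a proof-net correspond to the promotions in a derivation. Deleting a level and its descendants amounts to replacing the subderivation ending in that promotion by a hole axiom, because this deletion commutes with the translation of every later rule. Conversely, each hole axiom can be replaced by a proof of ⊢ ?Δ, A followed by promotion.

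**Lemma 9.** Suppose that P is the translation of an extended derivation π, and let n = |P|. Then P is the translation of an extended derivation with O(n²) rules, whose sequents have at most 2n formulas, all of them types of wires of P.

*Proof.* We treat exchange as implicit. Each formula occurrence in π determines a wire of P, with contraction identifying the wires of its two active occurrences. Call two occurrences in one sequent *twins* if they determine the same wire.

Twins are ?-formulas identified by later contractions. Call a rule *logical* if it is neither weakening nor contraction. An occurrence consumed by a logical rule has no twin, since its wire is never merged afterwards. The end sequent has no twins.

Rebuild π from the leaves downwards as follows.

- In a hole axiom, keep one occurrence from each class of twins. The result is still a hole axiom, by contraction in MELL.
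- Keep every other logical rule, and contract all twins immediately after it.
- Omit the original contractions, and every weakening that would create a twin.

By induction, each rebuilt subderivation translates to the original translation with its twin conclusions contracted. This uses only that merging ?-cells is associative and commutative, has the input-free cell as unit, and commutes with rules for which these conclusions are in the context. The final translation is therefore P.

There are at most n logical rules. Each dereliction accounts for its own input wire of a ?-cell, and each other logical rule for its own cell. A twin-free sequent has at most n formulas, so every sequent has at most 2n. Finally, each logical rule is followed by at most 2n contractions and n weakenings before the next logical rule or the end of the derivation. ∎

Now guess a certificate, a derivation as in Lemma 9, and an isomorphism from its translation to P. Check the hole axioms with the oracle. By (∗), this is a correct NP oracle algorithm. Theorem 2 is proved. ∎

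## 7. Binary coherence: proof of Theorem 3(a)

The *entry wires* of the root are the conclusions. The entry wire of any other level is its principal wire. Call a level *tight* if each of its cells is joined by plain wires to the source of one of its entry wires.

**Lemma 10.** In every boxing of a 0-anchored net, all levels are tight. Such a net has at most one boxing. In polynomial time one can find it or determine that there is none.

*Proof.* Given a cell c, take a simple path from the source of a conclusion to c that avoids inputs of ?-cells. The level changes only when the path crosses a principal wire. Principal wires correspond bijectively to edges of the level tree, so the induced walk in that tree repeats no edge. It is therefore the simple path from the root to lev(c). Once our path reaches lev(c), it uses only plain wires. This proves tightness.

Now consider the connected components for plain wires. The root must be the union of those containing sources of conclusions. Each other level must be the component of the source of an input of a !-cell, and (B3) determines its parent. Construct this single candidate and test whether it is a boxing. ∎

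The plain wires at a cell occupy distinguishable *ports*. Inputs differ from outputs, and the inputs of ⊗ and ⅋ are ordered. The two wires of an axiom or a cut have different types. Fix an order on ports. A depth-first search along plain wires, starting from the entry wires, then numbers the cells of a tight level canonically.

Let t be a level whose ancestors are all tight. Its *address* is the empty word if t is the root. Otherwise it is the address of its parent, followed by the number of the !-cell that receives the principal wire of t.

The *code* of t lists its cells in canonical order. For each cell it records the label, and the type and destination of each output. A destination has one of four forms:

- conclusion i;
- the principal wire;
- port p of cell j of this level, for a plain wire;
- the ?-cell numbered j in the ancestor k steps towards the root, where k ≥ 0.

In particular, the code does not record wires arriving from deeper levels.

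For a 0-anchored net ρ with a boxing, let D(ρ) be the set of pairs (address, code) of its levels. Call ρ and ρ′ **coherent** if both have boxings and D(ρ) ∪ D(ρ′) is a partial function. This can be tested in polynomial time. As in [ER08], a net need not be coherent with itself.

**Proposition 11.** A nonempty set Π of 0-anchored nets, finite or infinite, is gluable if and only if all ρ, ρ′ ∈ Π are coherent and the depths of their boxings are bounded. It has a cut-free witness if and only if, in addition, each of its singletons has one.

*Proof.* Let R be a witness, and write ρ = R[T,h] for ρ ∈ Π. By Lemma 10, T gives the unique boxing of ρ. Each level t is a copy of h(t), with the same plain wires and entry wires. So h(t) is tight and has the same numbering. Since h preserves parents, t and h(t) have the same address and code.

Each !-cell of R has only one input, so an address determines at most one level of R. Hence all pairs are coherent. The depths are bounded by that of R.

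Conversely, assume the two conditions. Then D = ⋃_{ρ∈Π} D(ρ) is a function. Its domain B is a prefix-closed tree of bounded height. The children of an address a correspond to !-cells listed in D(a), so B is finitely branching, and thus finite.

Build P_Π with level tree B by placing at each a the cells and outputs described by D(a). To see that this is well defined, choose a level t of address a in some ρ ∈ Π. The ancestors of t have the prefixes of a as addresses, and their codes are given by D. So every destination named in D(a) exists and has the right type, and every ⊗-, ⅋- or cut-cell receives exactly its required inputs. The !-cell j at a has one input if aj ∈ B, and none otherwise. Thus P_Π is a partial structure.

For ρ ∈ Π, let h send each level of its tree T to its address. Equality of codes gives ρ ≅ P_Π[T,h]. By Lemmas 5 and 6(a), Π is gluable.

The first part of the proof also shows that P_Π is a restriction of *every* witness for Π. Suppose that each singleton {ρ} ⊆ Π has a cut-free witness. Then each P_{ρ} satisfies the condition of Lemma 6(b), and in particular P_Π is cut-free. A hole of P_Π at address a is a hole of P_{ρ}, with the same type and context, for any ρ ∈ Π having a level of address a. So P_Π satisfies the condition of Lemma 6(b), and Π has a cut-free witness. The converse is trivial. ∎

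For finite Π the depth condition is automatic, and Theorem 3(a) follows.

This class includes the approximants of long normal simply typed λ-terms. By the analysis in §4, each level of a cut-free structure of type g(σ) consists of two surfaces joined by an axiom, one of them rooted at the entry wire. All levels are therefore tight, so every net in the Taylor expansion is 0-anchored.

## References

- **[And92]** J.-M. Andreoli. Logic programming with focusing proofs in linear logic. *J. Logic Comput.* 2(3), 1992.
- **[BLS26]** C. Bizière, J. Leroux, G. Sutre. Solving the reachability problem for branching vector addition systems via semilinear inductive invariants. arXiv:2607.09558, 2026.
- **[CKS81]** A. Chandra, D. Kozen, L. Stockmeyer. Alternation. *J. ACM* 28(1), 1981.
- **[CO21]** W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
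- **[ER08]** T. Ehrhard, L. Regnier. Uniformity and the Taylor expansion of ordinary lambda-terms. *Theoret. Comput. Sci.* 403, 2008.
- **[GGS04]** P. de Groote, B. Guillaume, S. Salvati. Vector addition tree automata. LICS 2004.
- **[Gir87]** J.-Y. Girard. Linear logic. *Theoret. Comput. Sci.* 50, 1987.
- **[GJS76]** M. Garey, D. Johnson, L. Stockmeyer. Some simplified NP-complete graph problems. *Theoret. Comput. Sci.* 1, 1976.
- **[GPT16]** G. Guerrieri, L. Pellissier, L. Tortora de Falco. Computing connected proof(-structure)s from their Taylor expansion. FSCD 2016.
- **[GPT22]** G. Guerrieri, L. Pellissier, L. Tortora de Falco. Gluing resource proof-structures: inhabitation and inverting the Taylor expansion. *Log. Methods Comput. Sci.* 18(2:4), 2022. arXiv:2008.03103.
- **[Kan95]** M. Kanovich. Petri nets, Horn programs, linear logic and vector games. *Ann. Pure Appl. Logic* 75, 1995.
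- **[Ler21]** J. Leroux. The reachability problem for Petri nets is not primitive recursive. FOCS 2021.
- **[Pap81]** C. Papadimitriou. On the complexity of integer programming. *J. ACM* 28(4), 1981.
- **[PT09]** M. Pagani, C. Tasson. The inverse Taylor expansion problem in linear logic. LICS 2009.
- **[Sta79]** R. Statman. Intuitionistic propositional logic is polynomial-space complete. *Theoret. Comput. Sci.* 9, 1979.
- **[Tas09]** C. Tasson. *Sémantiques et syntaxes vectorielles de la logique linéaire.* PhD thesis, Université Paris Diderot, 2009.
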